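\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Homogenization for Combustion with Fractional Diffusion]{Homogenization for Combustion with Fractional Diffusion in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stochastic homogenization for $u_t+\Ds u=f(x,u,\omega)$ with ignition reactions $f$. For $s\in(\frac12,1)$ we show that deterministic front speeds exist in all directions, and that solutions starting from arbitrary closed sets follow an effective eikonal equation with an algebraic error. This holds in every dimension for i.i.d.\ media with a homogeneous most reactive phase, and in dimensions $d\le2$ for pure ignition reactions with a finite range of dependence. For $s\in(0,\frac12)$, when fronts accelerate, we identify the scaling limit for stationary ergodic media in every dimension.
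\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large scale behavior of solutions $0\le u\le1$ to
\begin{equation}\label{eq}
u_t+\Ds u=f(x,u,\omega)
\end{equation}
on $(0,\infty)\times\R^d$. Here $s\in(0,1)$, the operator $\Ds$ has symbol $|\xi|^{2s}$ and kernel $J(x):=c_{s,d}|x|^{-d-2s}$, and $f$ is a random ignition reaction. The equation describes combustion in a disordered medium with long range transport of heat. We ask whether the burnt region obeys a deterministic law of motion on large scales.

For homogeneous ignition reactions, the order of magnitude of propagation is understood when $s\ne\frac12$. Traveling fronts exist for $s>\frac12$ by Mellet, Roquejoffre, and Sire \cite{MRS}, and they do not exist for $s\le\frac12$ by Gui and Huan \cite{GH}. For $s<\frac12$, Zhang and Zlato\v s \cite{ZZ} proved that level sets lie between two multiples of $t^{1/2s}$ (see also \cite{CGZ,BCL}). The comparison principle transfers such bounds to heterogeneous media, but it does not show that an asymptotic rate of propagation exists there.

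That question is difficult already when $s=1$. In one dimension it was answered by Nolen and Ryzhik \cite{NR}. Zlato\v s \cite{Z} showed that reaction zones have bounded widths when $d\le3$, but that these can grow linearly in time when $d\ge4$. Lin and Zlato\v s \cite{LZ} then obtained homogenization for isotropic media with $d\le3$, and Zhang and Zlato\v s \cite{ZZ2} obtained it for media with a finite range of dependence and $d\le3$ (in higher dimensions, under a priori hypotheses on the solutions). The latter authors also found an algebraic rate of convergence for convex initial sets \cite{ZZ3}. When $s<1$, there are results for Fisher-KPP reactions in periodic media \cite{CCR,ST}, where the dynamics is governed by the linearization at $u=0$. We know of no earlier proof of homogenization for \eqref{eq} with random ignition reactions, or of existence of its front speeds.

We now describe the media that we will consider.

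\begin{definition}
A Lipschitz function $F:[0,1]\to[0,\infty)$ is an {\it ignition reaction} with {\it ignition temperature} $\theta\in(0,1)$ if $\{F>0\}=(\theta,1)$.

Let $E$ be a standard Borel space and $\bbP$ a shift-invariant probability measure on $\Omega:=E^{\Z^d}$. A {\it stationary reaction} is a measurable $f:\R^d\times[0,1]\times\Omega\to[0,\infty)$ such that $f(x+k,u,\omega)=f(x,u,\omega_{\cdot+k})$ for $k\in\Z^d$, and $f(x,\cdot,\omega)$ only depends on those $\omega_k$ with $|k-x|\le\rho$, for some $\rho\ge1$. It is {\it pure} if for each $\zeta>0$ there is $\zeta'>0$ such that $f(x,u,\omega)\ge\zeta$ and $u\le u'\le1-\zeta$ imply $f(x,u',\omega)\ge\zeta'$.
\end{definition}

The product form of $\Omega$ is not a restriction, as one can let $\omega_k$ be the restriction of $f(k+\cdot,\cdot)$ to $[-1,1]^d\times[0,1]$ and recover $f$ with a partition of unity. We extend reactions by $0$ to $u\notin[0,1]$, and always assume the following.

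\begin{itemize}
\item[(H)] The reaction $f$ is stationary and $M$-Lipschitz in $(x,u)$, and $F_0(u)\le f(x,u,\omega)\le F_1(u)$ for some $M$-Lipschitz ignition reactions $F_0,F_1$ with ignition temperatures $\theta_0\ge\theta_1$. There is $\delta_0\in(0,1-\theta_0)$ such that for $u\in[1-\delta_0,1]$, $f$ is non-increasing in $u$ and $F_0(u)\ge\delta_0(1-u)$.
\end{itemize}
When $s>\frac12$, we will also need one of the next two hypotheses.
\begin{itemize}
\item[(P)] We have $d\le2$, $f$ is pure, and $\omega|_Q$ and $\omega|_{Q'}$ are independent whenever $Q,Q'\subseteq\Z^d$ and $\dist(Q,Q')>\rho$.
\item[(B)] The $\omega_k$ are i.i.d., $F_1\in C^1((\theta_1,1))$, and $F_1'(u)/F_1(u)\to\infty$ as $u\downarrow\theta_1$. For each $\eps>0$ there is $E_\eps\subseteq E$ with $\bbP[\omega_0\in E_\eps]>0$ such that $f(\cdot,\cdot,\omega)\ge F_1-\eps$ when all $\omega_k$ lie in $E_\eps$, and replacing any collection of the $\omega_k$ by elements of $E_\eps$ never decreases $f$ by more than $\eps$.
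\end{itemize}

Hypothesis (B) says that the medium has a homogeneous best phase, which may be arbitrarily rare. It involves neither the dimension nor the strength of the disorder. It holds for the random checkerboards
\[
f=g(x,\omega)\,(u-\vartheta(x,\omega))_+(1-u),
\]
where $g$ and $\vartheta$ are multilinear interpolations of two independent i.i.d.\ fields on $\Z^d$ with values in compact subsets of $(0,\infty)$ and $(0,1)$. It also holds for the composites $f=F_0+\max_i(1-|x-x_i|)_+(F_1-F_0)$, with $\{x_i\}$ a Poisson process and $F_1$ as in (B).

Write $B_r(A):=A+B_r(0)$ and $B_r:=B_r(0)$. We consider initial data satisfying
\begin{equation}\label{data}
\theta\chi_{B_{R_\theta}(A)}\le u(0,\cdot)\le\chi_{B_R(A)},
\end{equation}
where $A\subseteq\R^d$ is closed and non-empty, $\theta\in(\theta_0,1)$, $R>R_\theta$, and $R_\theta$ is the radius from Lemma \ref{L.bump} below. These data are localized when $A$ is a point, and front-like when it is a half-space.

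Given a continuous $c^*:\Sp\to(0,\infty)$, let $H(p):=c^*(p/|p|)|p|$, with $H(0):=0$. Let $\bar T_A$ be the unique non-negative Lipschitz viscosity solution to
\begin{equation}\label{eik}
H(\nabla\bar T_A)=1\quad\text{on }\R^d\setminus A,\qquad \bar T_A=0\quad\text{on }A
\end{equation}
(see \cite{BC,Ish}). This is the arrival time of a front that starts from $A$ and has normal velocity $c^*(e)$ where its outer normal is $e$. Our main result is the following.

\begin{theorem}\label{T.main}
Let $s\in(\frac12,1)$ and $\sigma:=\frac{2s-1}{1000}$, and assume (H) and either (P) or (B). There is a continuous $c^*:\Sp\to(0,\infty)$ with the following property. For any $\theta,R$ as above and $q\ge1$, there is $C$ such that for each $L\ge1$ and each closed set $A$ intersecting $B_L$, with probability at least $1-CL^{-q}$, all solutions to \eqref{eq} satisfying \eqref{data} have
\begin{align*}
u(t,x)&\le L^{-\sigma} &&\text{when $x\in B_L$ and } 0\le t\le\bar T_A(x)-L^{1-\sigma},\\
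u(t,x)&\ge1-L^{-\sigma} &&\text{when $x\in B_L$ and } t\ge\bar T_A(x)+L^{1-\sigma}.
\end{align*}
\end{theorem}

{\it Remarks.} 1. If $u_n$ satisfies \eqref{data} with $nA$ in place of $A$, the Borel-Cantelli lemma shows that almost surely $u_n(nt,nx)\to\chi_{\{t>\bar T_A(x)\}}$, locally uniformly off the graph of $\bar T_A$.

2. For $A=\{x\cdot e\le0\}$ we have $\bar T_A(x)=(x\cdot e)_+/c^*(e)$, so $c^*(e)$ is the almost sure speed of front-like solutions. For $A=\{0\}$ we have $\bar T_A(x)=\max_{e}x\cdot e/c^*(e)$, so localized solutions have the deterministic Wulff shape $\bigcap_e\{x\cdot e<c^*(e)\}$.

3. No convexity or regularity of $A$ is needed, and $\sigma$ does not depend on $d$ or on the medium. We did not try to optimize $\sigma$.
\smallskip

Our second result concerns the regime studied in \cite{ZZ}. Let $\bar f(u):=\bbE\int_{[0,1]^d}f(x,u,\cdot)\,dx$. This is an ignition reaction when $f$ is pure or satisfies (B), and we denote its ignition temperature by $\theta_*$. Let $\mathcal S_A$ be the set of measurable functions (identified if they agree a.e.)
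\[
U:(0,\infty)\times\R^d\to[0,\theta_*]\cup\{1\}
\]
such that $U_t+\Ds U\ge0$ in the sense of distributions, and for each $t_0>0$ there is $r>0$ with $U=1$ on $(t_0,\infty)\times B_r(A)$.

\begin{theorem}\label{T.acc}
Let $s\in(0,\frac12)$ and assume (H), that $\bbP$ is ergodic, and that $\bar f$ is an ignition reaction. Then each $\mathcal S_A$ has a smallest element $U_A$, and almost surely the following hold.
\begin{itemize}
\item[(i)] For any closed $A\ne\emptyset$, if $u_\eps$ solve \eqref{eq} and satisfy \eqref{data} with $\eps^{-1}A$ in place of $A$, then $u_\eps(\eps^{-2s}t,\eps^{-1}x)\to U_A(t,x)$ in $L^1_{\rm loc}$ as $\eps\to0$.
\item[(ii)] There is $\xi_*=\xi_*(s,d,\theta_*)\in(0,\infty)$ such that if $u$ solves \eqref{eq} and satisfies \eqref{data} with $A=\{0\}$, then for any $\lambda\in(\theta_*,1)$, $\delta\in(0,\xi_*)$, and all large $t$ we have
\[
B_{(\xi_*-\delta)t^{1/2s}}\subseteq\{u(t,\cdot)\ge\lambda\}\subseteq B_{(\xi_*+\delta)t^{1/2s}}.
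\]
\end{itemize}
\end{theorem}

So accelerating fronts depend on the medium, to the leading order, only through $\theta_*$. We do not treat $s=\frac12$ here. We also do not know whether Theorem \ref{T.main} holds for all pure reactions with finite ranges of dependence when $d\ge3$.

Most of the paper is devoted to Theorem \ref{T.main}, whose proof faces two obstacles. The first is that thin burning filaments might run far ahead of the flame, as they do in the examples from \cite{Z}. We show that the time from the warming of a point to the arrival of the flame has an exponential tail, uniformly in the point and in the initial set. A filament that outruns the flame must enter cold material many times. When $d\le2$, these events together release enough heat to start a new flame; this count is modeled on \cite{Z}. Under (B) we use instead that the cold material has not yet influenced the solution, so each time it is close to the best phase with a fixed probability. A Liouville theorem for stable steady states, which we prove in all dimensions, shows that a new flame then starts.

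The second obstacle is non-locality. The linear estimate allows a perturbation at distance $r$ to have an effect of size $e^{Mt}r^{-2s}$, which is useless on ballistic scales. The temperature ahead of a front also decays only like $r^{1-2s}$. However, non-locality yields a Harnack inequality with polynomial loss, and this turns our width estimate into a lower bound on $u_t$. We then absorb perturbations by slightly speeding up time, as in \cite{ZZ2}, and do so in unit time steps on shrinking balls. The result is a local comparison principle for arrival times.

With it, we estimate fluctuations of arrival times by the martingale method of Kesten \cite{Kes}, in the form developed in \cite{ACS,AC} and applied to combustion in \cite{ZZ2} (see \cite{FI} for a recent extension to forced geometric motions). Finally, we pass from half-spaces to arbitrary sets by doubling variables, as in error estimates for monotone schemes \cite{CL}.

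\medskip
{\bf Organization of the Paper.} Section \ref{S2} contains basic estimates. We prove the width estimate in Section \ref{S3}, local comparison in Section \ref{S4}, existence of front speeds in Section \ref{S5}, and Theorem \ref{T.main} in Section \ref{S6}. Section \ref{S7} proves Theorem \ref{T.acc} and is independent of Sections \ref{S3}--\ref{S6}. The Liouville theorem is proved in the appendix.

\section{Barriers and Arrival Times}\label{S2}

We assume $s\in(\frac12,1)$ everywhere except in Section \ref{S7}. Constants $C,c>0$ may change from line to line. They depend only on $s,d,f,\bbP$ and any subscripts, and never on $\omega$ or the initial set. We write $u(t):=u(t,\cdot)$ and often suppress $\omega$.

By solutions we mean mild solutions with uniformly continuous initial data taking values in $[0,1]$. For all $s\in(0,1)$ they exist, are unique, obey the comparison principle, and are classical for $t>0$, with a uniform $C^{1+\nu/2s,2s+\nu}([1,\infty)\times\R^d)$ bound for some $\nu>0$. This is proved in \cite[Section 2]{ZZ}, and the proofs are the same when $f$ is also Lipschitz in $x$. We will use as well the elementary comparison principle for classical sub- and supersolutions on a bounded space-time domain that are ordered initially and outside the domain.

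The kernel $G_t$ of $S_t:=e^{-t\Ds}$ satisfies, by \cite{BG},
\begin{equation}\label{ker}
c\,t(t^{1/2s}+|x|)^{-d-2s}\le G_t(x)\le Ct(t^{1/2s}+|x|)^{-d-2s}.
\end{equation}
If $z\ge0$ is a difference of two solutions, then $|z_t+\Ds z|\le Mz$, so
\begin{equation}\label{lin}
e^{-Mh}S_hz(t)\le z(t+h)\le e^{Mh}S_hz(t).
\end{equation}
Starting both inequalities at time $t-1$ and using \eqref{ker}, we obtain
\begin{equation}\label{har}
z(t+h,y)\le C_{h_0}(1+|x-y|)^{d+2s}z(t,x)\qquad\text{for $t\ge1$ and $h\in[0,h_0]$.}
\end{equation}
This applies to $z=1-u$. If $u_t\ge0$, it also applies to $z=u_t$, via difference quotients.

\begin{lemma}\label{L.bar}
There is $C_1$ such that the following hold for any solution $u$ and $t_0,h\ge0$.
\begin{itemize}
\item[(i)] Let $v\ge0$ be bounded and continuous on $[t_0,t_0+h]\times\R^d$, with $v(t_0)\ge u(t_0)$ on $B_r(x)$ and $v_t+\Ds v\ge f(\cdot,v)-\eps$ classically on $(t_0,t_0+h]\times B_r(x)$, where $\eps\ge0$. Then
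\[
u(t_0+h,x)\le v(t_0+h,x)+he^{Mh}(\eps+Cr^{-2s}).
\]
\item[(ii)] Let $K\ge1$, $D>0$, and $r(t):=D+(t_0-t)/K$. If $u(0)=0$ on $B_{r(0)}(x)$ and $u(t)\le\theta_1$ on $B_{r(t)}(x)$ for all $t\in[0,t_0]$, then $u(t_0,x)\le CKD^{1-2s}$.
\item[(iii)] If $a\in[0,\frac{\theta_1}2]$ and $u(t_0)\le a$ on $B_{C_1(1+h)}(x)$, then $u(t_0+h,x)\le a+\frac{\theta_1}8$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x=0$. Fix a smooth radially non-decreasing $\psi$ with $\psi(0)=0$ and $\psi=1$ outside $B_1$, so that $|\Ds[\psi(\cdot/r)]|\le Cr^{-2s}$. For (i), compare $u$ on $B_r$ with
\[
v(t,y)+e^{M(t-t_0)}\left[\psi(y/r)+(t-t_0)(\eps+Cr^{-2s})\right].
\]
In (ii), the reaction vanishes on $\{|y|<r(t)\}$. The function $\psi(y/r(t))$ is non-decreasing in $t$, so $u(t,y)\le\psi(y/r(t))+C\int_0^tr(t')^{-2s}dt'$, and the claim follows from $2s>1$.

For (iii), take a smooth non-increasing $U:\R\to(0,\infty)$ that is constant on $(-\infty,0]$ and equals $\xi^{1-2s}$ for $\xi\ge1$. Splitting the integral defining $(-\partial_{\xi\xi})^sU(\xi)$ at distance $\xi/2$ from $\xi$ gives $|(-\partial_{\xi\xi})^sU(\xi)|\le C\xi^{-2s}$ for $\xi\ge1$. Fix $D\ge2$ with $2dD^{1-2s}\le\theta_1/8$, and let
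\[
b(t,y):=a+\sum_{i,\pm}U(\xi_{i,\pm}),\qquad\xi_{i,\pm}:=D+V(t_0+h-t)\pm y_i.
\]
Then $b\ge1$ outside the cube where all $\xi_{i,\pm}>1$. In this cube,
\[
b_t+\Ds b\ge((2s-1)V-C)\sum_{i,\pm}\xi_{i,\pm}^{-2s}.
\]
The last sum is at least $c$ wherever $b>\theta_1$. So $b$ is a supersolution in the cube when the constant $V$ is large, and (iii) follows.
\end{proof}

The next lemma is contained in \cite[Lemma 2.6]{ZZ}, and holds for all $s\in(0,1)$.

\begin{lemma}\label{L.bump}
For each $\theta\in(\theta_0,1)$ there are $R_\theta\ge1$ and a smooth $0\le\varphi_\theta\le\theta\chi_{B_{R_\theta}}$ with $\varphi_\theta(0)=\theta$ and $\Ds\varphi_\theta\le F_0(\varphi_\theta)$. The solution with reaction $F_0$ and initial datum $\varphi_\theta$ converges to $1$ locally uniformly as $t\to\infty$.
\end{lemma}

Let $\varphi:=\varphi_{1-\delta_0}$ and $R_0:=R_{1-\delta_0}$. Fix $C_0\ge1$ such that the corresponding solution is at least $1-\frac{\delta_0}2$ on $B_{R_0+1}$ at time $C_0$. For a compact $A\ne\emptyset$, let $u_A$ solve \eqref{eq} with
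\[
u_A(0):=\max_{y\in A}\varphi(\cdot-y).
\]
Each $\varphi(\cdot-y)$ is a subsolution, so $u_A(t)\ge u_A(0)$, and hence $u_A$ is non-decreasing in time. Define the {\it arrival time} and the {\it warming time}
\[
T_A(x):=\min\{t\ge0\,|\,u_A(t)\ge\varphi(\cdot-x)\},\qquad\tau_A(x):=\min\{t\ge0\,|\,u_A(t,x)\ge\theta_1/4\}.
\]
Both are lower semicontinuous and vanish on $A$. We drop the index $A$ when it is fixed. The comparison principle and Lemma \ref{L.bar}(iii) give
\begin{gather}
|T(x)-T(y)|\le C_0(1+|x-y|),\label{lip}\\
c\dist(x,A)-C\le\tau(x)\le T(x)\le C_0(1+\dist(x,A)),\label{bal}\\
T_A\le T_{A'}+\sup_{A'}T_A.\label{sub}
\end{gather}
By \eqref{har} for $1-u$, there is $\delta_1>0$ such that
\begin{equation}\label{high}
u(t,x)<1-\delta_1\qquad\text{when }1\le t<T(x).
\end{equation}
We also have
\begin{equation}\label{after}
u(T(x)+h,x)\ge1-C/h\qquad\text{for }h>0.
\end{equation}
Indeed, let $h\ge4C_0$, $r:=h/(4C_0)$, and $t_0:=T(x)+h/2$. Then $u\ge1-\delta_0$ on $[t_0,\infty)\times B_r(x)$, so $z:=1-u$ satisfies $z_t+\Ds z\le-\delta_0z$ there. Thus $z(t,y)\le e^{-\delta_0(t-t_0)}+\psi(\frac{y-x}r)+Cr^{-2s}$.

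Next, for $t\ge0$, $K\ge1$, and $D>0$,
\begin{equation}\label{cone}
\begin{gathered}
\text{if }\ |y-x|\ge D+\frac{t-\tau(y)}K\ \text{ whenever }\tau(y)\le t,\\
\text{then }\ u(t)\le CKD^{1-2s}\ \text{ on }B_{D/2}(x).
\end{gathered}
\end{equation}
This is trivial for $D\le4R_0$. Otherwise it follows from Lemma \ref{L.bar}(ii) with $\frac D2-R_0$ in place of $D$, because $\tau=0$ on $A$ and $u(0)=0$ outside $B_{R_0}(A)$.

Finally, let $Q_0:=\emptyset$, and for $t>0$ let $Q_t$ be the finite set of those $k\in\Z^d$ that lie within distance $\rho$ of $\{u(t)\ge\theta_1\}$. If $\omega'=\omega$ on $Q_t(\omega)$, then $u(\cdot,\cdot,\omega)$ also solves \eqref{eq} with $\omega'$ on $[0,t]$. The two solutions therefore agree up to time $t$, and $Q_t(\omega')=Q_t(\omega)$. So $\{Q_t=Q\}$ only depends on $\omega|_Q$, the $\sigma$-algebras $\calF_t$ generated by $(Q_t,\omega|_{Q_t})$ form a filtration, and $u$ is adapted to it.

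\section{Width of the Reaction Zone}\label{S3}

In Sections \ref{S3}--\ref{S6} we assume the hypotheses of Theorem \ref{T.main}. Let $K_0:=2C_0$ and
\[
W_A(x):=T_A(x)-\min_{y\in\R^d}\left[\tau_A(y)+K_0|x-y|\right]\qquad(\ge T_A(x)-\tau_A(x)).
\]

\begin{theorem}\label{T.width}
For all compact $A\ne\emptyset$, $x\in\R^d$, and $\lambda\ge0$ we have $\bbP[W_A(x)>\lambda]\le Ce^{-c\lambda}$.
\end{theorem}

For $K\ge1$, we call $x$ a {\it $K$-point} if $\tau(y)\ge\tau(x)-K|y-x|$ for all $y\in\R^d$. Any minimizer of $\tau+K|\cdot-x'|$ is a $K$-point. If $x$ is a $K$-point, then \eqref{cone} and \eqref{ker} yield for $h\in(0,\tau(x)]$,
\begin{equation}\label{cold}
\sup_{B_{h/2K}(x)}u(\tau(x)-h)\le C_Kh^{1-2s}\qquad\text{and}\qquad S_h[u(\tau(x)-h)](x)\le C_Kh^{1-2s}.
\end{equation}
We first show that the reaction is active near $K$-points, and that they come in long chains.

\begin{lemma}\label{L.act}
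There are $r_K,\zeta_K>0$ such that if $x$ is a $K$-point with $\tau(x)\ge r_K$, then
\[
Z_x:=\Big\{y\in B_{r_K}(x)\,\Big|\,\max_{t\le\tau(x)}f(y,u(t,y))\ge\zeta_K\Big\}
\]
has measure at least $\zeta_K$.
\end{lemma}

\begin{proof}
Fix $h$ such that the bound in \eqref{cold} is at most $\theta_1/8$, and let $g:=\int_0^hG_t\,dt\in L^1(\R^d)$. If $r_K\ge h$, Duhamel's formula on $[\tau(x)-h,\tau(x)]$ gives
\[
\frac{\theta_1}8\le h\zeta_K+M\int_{\R^d\setminus B_{r_K}}g(y)\,dy+M\int_{Z_x}g(x-y)\,dy.
\]
When $r_K$ is large and $\zeta_K$ is small, this is impossible if $|Z_x|<\zeta_K$.
\end{proof}

\begin{lemma}\label{L.chain}
If $N\ge1$ and $x$ is a $K$-point with $\tau(x)\ge C_KN$, then there are $2K$-points $y_0=x,y_1,\dots,y_N\in B_{C_KN}(x)$ with $\tau(y_N)\ge\tau(x)-C_KN$ and
\[
\tau(y_{i+1})\le\tau(y_i)-1,\qquad|y_{i+1}-x|\ge|y_i-x|+\frac1{2K}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(y):=\tau(y)+2K|y-x|$, so that
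\begin{equation}\label{Phi}
\Phi(y)\ge\tau(x)+K|y-x|.
\end{equation}
As long as $\tau(y_i)\ge1$, let $y_{i+1}$ minimize $\Phi$ on the non-empty compact set $\{\tau\le\tau(y_i)-1\}$. Each $y_i$ minimizes $\Phi$ on $\{\tau\le\tau(y_i)\}$, so it is a $2K$-point. Also $\Phi(y_{i+1})\ge\Phi(y_i)$, which gives the last inequality in the lemma.

Write $\Phi(y_{i+1})=\Phi(y_i)+2KD$ and $t:=\tau(y_i)-1$. If $\tau(y)\le t$, then $\Phi(y)\ge\Phi(y_{i+1})$, and so $|y-y_i|\ge D+\frac{t-\tau(y)}{2K}$. If $D>0$, then \eqref{lin}, \eqref{cone}, and \eqref{ker} yield
\[
\frac{\theta_1}4\le u(t+1,y_i)\le e^MS_1[u(t)](y_i)\le C_K(D^{1-2s}+D^{-2s}).
\]
Hence $D\le C_K$ and $\Phi(y_i)\le\tau(x)+C_Ki$. Now \eqref{Phi} gives $|y_i-x|\le C_Ki$, and then $\tau(y_i)\ge\tau(x)-C_Ki$ because $x$ is a $K$-point. In particular, the construction lasts at least $N$ steps.
\end{proof}

Under (B) we will also need a Liouville theorem. Let
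\[
\calE(g,\tilde g):=\frac12\iint(g(x)-g(y))(\tilde g(x)-\tilde g(y))J(x-y)\,dxdy.
\]

\begin{theorem}\label{T.liou}
Let $d\ge1$, $s\in(\frac12,1)$, and $F_1$ be as in (B). Let $\Ds w=F_1(w)$ on $\R^d$, with $0\le\inf w<\theta_1$ and $\sup w<1$, and let $V:=F_1'(w)\chi_{\{w>\theta_1\}}$. If
\begin{equation}\label{stab}
\int V\xi^2dx\le\calE(\xi,\xi)
\end{equation}
for all compactly supported Lipschitz functions $\xi$, then $w$ is constant.
\end{theorem}

Its proof is in the appendix. We use it to show that a $K$-point in the best phase starts a flame.

\begin{lemma}\label{L.ign}
Assume (B). There is $\Lambda_K\ge1$ such that if $x$ is a $K$-point with $\tau(x)\ge\Lambda_K$, and $f\ge F_1-\Lambda_K^{-1}$ on $B_{\Lambda_K}(x)\times[0,1]$, then $T(x)\le\tau(x)+\Lambda_K$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each $\Lambda_K=n\in\mathbb N$. Shift $(\tau(x),x)$ to the origin in each. A subsequence converges to an entire solution $v$ to $v_t+\Ds v=F_1(v)$ with $v_t\ge0$ and $v(0,0)=\theta_1/4$. By \eqref{cold}, it satisfies $v(-h)\le C_Kh^{1-2s}$ on $B_{h/2K}$ for all $h>0$.

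The steady state $w:=\lim_{t\to\infty}v(t)$ has $w(0)\le1-\delta_1$ by \eqref{high}. Then $\sup w<1$, since otherwise \eqref{har} would place a shift of $\varphi$ below $w$ and force $w\equiv1$. As $F_1$ increases just above $\theta_1$ and is positive on $(\theta_1,1)$, there is $C'$ such that $F_1(v)\le C'F_1(w)$. Since $S_{t+h}v(-h)\to0$ pointwise as $h\to\infty$, Duhamel's formula gives
\[
v(t)=\int_0^\infty S_hF_1(v(t-h))\,dh\le C'\int_0^\infty S_hF_1(w)\,dh=C'\lim_{h\to\infty}(w-S_hw).
\]
Hence $w\le C'(w-\inf w)$, and so $\inf w=0<w(0)$.

For $t\ge0$, the function $z:=w-v(t)$ is positive by \eqref{lin}, because $v$ is not stationary. From $v_t\ge0$ we get $\Ds z\ge V_tz$, where $V_t:=[F_1(w)-F_1(v(t))]/z$. Testing with $\xi^2/z$ yields
\[
\int V_t\xi^2dx\le\calE(z,\xi^2/z)\le\calE(\xi,\xi),
\]
where the second inequality holds pointwise for the integrands. Since $|V_t|\le M$ and $V_t\to V$ pointwise as $t\to\infty$, we obtain \eqref{stab}. This contradicts Theorem \ref{T.liou}.
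\end{proof}

From now on let $K:=2K_0$. Primes will denote quantities corresponding to $\omega'$.

\begin{lemma}\label{L.res}
Assume (B). There are $\Lambda,R_1\ge1$ and $\eps>0$ with the following property. Let $t\ge\Lambda$, and let $y$ be a $K$-point for $\omega$ with $\tau(y)\in[t+\Lambda,t+2\Lambda)$. If $\omega'=\omega$ on $Q_t(\omega)$ and $\omega'_k\in E_\eps$ for all $k\in B_{R_1}(y)\setminus Q_t(\omega)$, then $T'(y)\le t+4\Lambda$.
\end{lemma}

\begin{proof}
We choose $\Lambda$ large, and then $R_1$ large and $\eps$ small depending on $\Lambda$. We have $u'=u$ on $[0,t]$. Since $\tau>t$ on $B_{\Lambda/K}(y)$, the set $Q_t(\omega)$ misses $B_{\Lambda/K-\rho}(y)$. So (B) gives
\begin{equation}\label{best}
f(\cdot,\cdot,\omega')\ge F_1-\eps\ \text{ on }B_{\Lambda/K-2\rho}(y),\qquad f(\cdot,\cdot,\omega')\ge f(\cdot,\cdot,\omega)-\eps\ \text{ on }B_{R_1-\rho}(y).
\end{equation}
By Lemma \ref{L.act}, there is $\tilde y\in B_{r_K}(y)$ with $u(\tau(y),\tilde y)>\theta_1$. The second inequality in \eqref{best} and Lemma \ref{L.bar}(i) on $[t,\tau(y)]$ now show that $\tau'(\tilde y)\le\tau(y)$.

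Let $z$ minimize $\tau'+8K|\cdot-\tilde y|$. It is an $8K$-point for $\omega'$, and
\[
\tau(y)-8K|z-\tilde y|\ge\tau'(z)\ge\min\{t,\tau(z)\}\ge\tau(y)-2\Lambda-K|z-y|.
\]
Thus $7K|z-y|\le2\Lambda+8Kr_K$, so $|z-y|\le\Lambda/(2K)$ and $\tau'(z)\ge t\ge\Lambda$. By the first inequality in \eqref{best}, Lemma \ref{L.ign} applies and gives $T'(z)\le\tau(y)+\Lambda_{8K}$. The claim follows from \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.width}]
The minimizer $y$ in the definition of $W(x)$ is a $K_0$-point, and \eqref{lip} shows that $T(y)-\tau(y)\ge W(x)+C_0|x-y|-C_0$. Summing over unit cubes, we see that it suffices to prove the following for each unit cube and all large $\lambda$: with probability at least $1-Ce^{-c\lambda}$, the cube contains no $K_0$-point $x$ with $T(x)-\tau(x)>\lambda$.

Let $x$ be such a point. Then $\lambda\le C(1+\tau(x))$ by \eqref{bal}. So there is $c_1>0$ such that for each $N\le c_1\lambda$, Lemma \ref{L.chain} provides $K$-points $y_1,\dots,y_N$ with $\tau(y_i)\in[c_1\lambda,\tau(x)]$. All $B_{r_K}(y_i)$ lie in the closed ball $B$ of radius $CN$ concentric with the cube. If $c_1$ is small, \eqref{lip} yields
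\begin{equation}\label{TB}
T_B:=\min_BT>\tau(x)+\lambda/2.
\end{equation}

Assume first (P). The spacing of the numbers $|y_i-x|$ shows that each point lies in at most $C$ of the sets $Z_{y_i}$, so their union has measure at least $cN$. By \eqref{TB}, \eqref{high}, $u_t\ge0$, and purity of $f$, we have $f(\cdot,u(t))\ge c$ on this union for all $t\in[\tau(x),\tau(x)+\lambda/2]$. Let $\phi$ be a smooth cutoff at scale $N$ that equals $1$ on $B$. Then for these $t$,
\[
\frac d{dt}\int\phi u\,dy\ge cN-\|\Ds\phi\|_{L^1}\ge cN-CN^{d-2s}.
\]
Since $d-2s<1$, we can fix $N$ so that this is at least $1$. But $0\le\int\phi u\,dy\le CN^d$, so no such $x$ exists when $\lambda$ is large.

Now assume (B), and let $N:=\lfloor c_1\lambda\rfloor$ and $t_j:=j\Lambda$. Let $\pi_j(\omega)$ be the probability that $T_B\le t_{j+4}$ after the coordinates outside $Q_{t_j}(\omega)$ are resampled. This is a version of $\bbP[T_B\le t_{j+4}\,|\,\calF_{t_j}]$. Lemma \ref{L.res} shows that
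\[
\pi_j(\omega)\ge p_0:=\tfrac12\bbP[\omega_0\in E_\eps]^{(2R_1+1)^d}
\]
whenever $j\ge1$ and some $\tau(y_i)$ lies in $[t_{j+1},t_{j+2})$. There are at least $c\lambda$ such $j$, and they all satisfy $t_{j+4}<T_B$ by \eqref{TB}. At least a quarter of them lie in one residue class modulo $4$.

Fix a residue class, and let $j_1<j_2<\dots$ be the positive $j$ in it with $\pi_j\ge p_0$. These are stopping times and $\{T_B\le t\}\in\calF_t$, so
\[
\bbP[j_n<\infty,\ T_B>t_{j_n+4}]\le(1-p_0)\,\bbP[j_{n-1}<\infty,\ T_B>t_{j_{n-1}+4}]\le\dots\le(1-p_0)^n.
\]
The probability that a point $x$ as above exists is therefore at most $4(1-p_0)^{c\lambda}$.
\end{proof}

\section{A Local Comparison Principle}\label{S4}

In this section and the next, $\ell$ is always larger than a suitable constant, and
\[
\kappa:=\frac{2s-1}8\in\Big(0,\frac18\Big).
\]
We say that $u_A$ is {\it $\ell$-regular at $x$} if $W_A\le\ln^2\ell$ on $B_{3\ell^4}(x)$. An $\ell$-dependent event has {\it overwhelming probability} if its complement has probability at most $C_q\ell^{-q}$ for each $q\ge1$. We have $|W_A(x)-W_A(y)|\le3C_0(1+|x-y|)$. Hence Theorem \ref{T.width} shows that with overwhelming probability, $u_A$ is $\ell$-regular at all points of any given ball of radius $\ell^{30}$.

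\begin{lemma}\label{L.reg}
Let $u=u_A$ be $\ell$-regular at $x$, and let $y\in B_{\ell^4}(x)$ and $t\ge0$.
\begin{itemize}
\item[(i)] If $T(y)\ge t+\sqrt\ell$, then $u(t,y)\le\ell^{-3\kappa}$.
\item[(ii)] If $h\in[0,\ell]$ and $u(t+h,y)\ge\frac{\theta_1}2$, then $T(z)\le t$ for some $z\in B_{C(h+\ln^2\ell)}(y)$.
\item[(iii)] If $t\ge1$ and $\frac{\theta_1}2\le u(t,y)<1-\delta_0$, then $u_t(t,y)\ge c(\ln\ell)^{-2d-4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound on $W(y)$ gives $\tau(z)+K_0|z-y|\ge t+\frac12\sqrt\ell$ for all $z$. So \eqref{cone} yields $u(t,y)\le C\ell^{(1-2s)/2}=C\ell^{-4\kappa}$.

(ii) Let $r:=C_1(1+h+\ln^2\ell)$ and $t_0:=(t-\ln^2\ell)_+$, and assume that $T>t$ on $B_{r+R_0}(y)$. If $t_0>0$, then $\tau>t_0$ on this ball. If $t_0=0$, the ball misses $A$. In both cases $u(t_0)\le\theta_1/4$ on $B_r(y)$, so Lemma \ref{L.bar}(iii) gives $u(t+h,y)<\theta_1/2$, a contradiction.

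(iii) We have $T(y)>t$. By (ii), there are $z,\tilde z\in B_{C\ln^2\ell}(y)$ with $|z-\tilde z|\le1$ and $T(z)\le t<T(\tilde z)$. Then $u(t,\tilde y)<1-\delta_0$ for some $\tilde y\in B_{R_0}(\tilde z)$, while $u(t+C_0,\tilde y)\ge1-\frac{\delta_0}2$. Thus $u_t(t+h,\tilde y)\ge\frac{\delta_0}{2C_0}$ for some $h\in[0,C_0]$, and \eqref{har} finishes the proof.
\end{proof}

The next lemma replaces finite speed of propagation of perturbations.

\begin{lemma}\label{L.loc}
Let $u=u_A(\cdot,\cdot,\omega)$ be $\ell$-regular at $x$, let $v$ solve \eqref{eq} with $\omega'$ in place of $\omega$, and let $t\ge1$, $t'\ge0$. Assume that at each $y\in B_{\ell^4}(x)$ we have $v(t',y)\le u(t,y)+\ell^{-3\kappa}$, and either $f(y,\cdot,\omega)=f(y,\cdot,\omega')$ or $u(t,y)\ge1-\ell^{-3\kappa}$. Then
\[
v(t'+r,x)\le u\big(t+(1+\ell^{-2\kappa})r,x\big)+2\ell^{-3\kappa}\qquad\text{for all }r\in[0,\ell\ln\ell].
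\]
\end{lemma}

\begin{proof}
Let $\tilde u(r,y):=u(t+(1+\ell^{-2\kappa})r,y)$ and $\eta\in[\ell^{-3\kappa},2\ell^{-3\kappa}]$. We claim that $\tilde u+\eta$ is a supersolution for $\omega'$ on $(0,\infty)\times B_{\ell^4}(x)$. This means that
\[
\ell^{-2\kappa}u_t+f(y,\tilde u,\omega)\ge f(y,\tilde u+\eta,\omega').
\]
The left-hand side is non-negative. The right-hand side vanishes where the two reactions differ, and also where $\tilde u<\theta_1/2$. At the remaining points, the inequality follows from monotonicity of $f$ if $\tilde u\ge1-\delta_0$. Otherwise it follows from Lemma \ref{L.reg}(iii), which gives $\ell^{-2\kappa}u_t\ge M\eta$.

We now apply Lemma \ref{L.bar}(i) on successive unit time intervals, with balls of radius $\ell^2$. Each step adds an error $C\ell^{-4s}\le C\ell^{-2}$. By induction on $j\le\lceil\ell\ln\ell\rceil$,
\[
v(t'+r,y)\le\tilde u(r,y)+\ell^{-3\kappa}+Cj\ell^{-2}\qquad\text{on }[0,j]\times B_{\ell^4-j\ell^2}(x).
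\]
The claim applies at each step because $Cj\ell^{-2}\le\ell^{-3\kappa}$.
\end{proof}

\begin{lemma}\label{L.comp}
Let $u=u_A(\cdot,\cdot,\omega)$ and $u'=u_{A'}(\cdot,\cdot,\omega')$ be $\ell$-regular at $x$, with arrival times $T,T'$, and let $t,t'\ge0$. Assume that $T(y)\le t$ for each $y\in B_{2\ell^4}(x)$ such that $T'(y)\le t'$ or $f(y,\cdot,\omega)\ne f(y,\cdot,\omega')$. If $T'(x)\le t'+r$ for some $r\in[0,\ell\ln\ell]$, then
\[
T(x)\le t+r+\ell^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $y\in B_{\ell^4}(x)$. If $T'(y)\ge t'+\sqrt\ell$, then $u'(t',y)\le\ell^{-3\kappa}$ by Lemma \ref{L.reg}(i). Otherwise Lemma \ref{L.reg}(ii) gives $z\in B_{C\sqrt\ell}(y)$ with $T'(z)\le t'$, and hence $T(z)\le t$. Then \eqref{lip} and \eqref{after} yield
\[
u(t+C\sqrt\ell,y)\ge1-\ell^{-3\kappa}.
\]
This inequality also holds if the two reactions differ at $y$. So Lemma \ref{L.loc} applies with $t+C\sqrt\ell$ in place of $t$. Since $u'(t'+r,x)\ge1-\delta_0>\theta_1$, it gives $\tau(x)\le t+C\sqrt\ell+(1+\ell^{-2\kappa})r$. It remains to use $T(x)\le\tau(x)+\ln^2\ell$.
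\end{proof}

\section{Fluctuations and Front Speeds}\label{S5}

\begin{lemma}\label{L.fluc}
If $\dist(x,A)\le\ell$, then $|T_A(x)-\bbE T_A(x)|\le\ell^{1-\kappa/3}$ with overwhelming probability.
\end{lemma}

\begin{proof}
Let $X:=T_A(x)\le C_0(1+\ell)$, $h:=\ell^{1-\kappa}$, and $n:=\lceil C_0(1+\ell)/h\rceil$. Then
\[
X-\bbE X=\sum_{j=0}^{n-1}D_j,\qquad D_j:=\bbE[X|\calF_{(j+1)h}]-\bbE[X|\calF_{jh}].
\]
Fix $j$, and let $N$ be the set of lattice points within distance $Ch$ of $\{\tau\le jh\}$. It is $\calF_{jh}$-measurable, and Lemma \ref{L.bar}(iii) shows that $\dist(Q_{(j+1)h},\Z^d\setminus N)>\rho$ if $C$ is large. So conditionally on either $\calF_{jh}$ or $\calF_{(j+1)h}$, the coordinates outside $N$ have their original law. Let $\mathcal G$ be generated by $\calF_{jh}$ and these coordinates, and let $Y:=\bbE[X|\mathcal G]$. Then
\[
\bbE[Y|\calF_{(j+1)h}]=\bbE[Y|\calF_{jh}]=\bbE[X|\calF_{jh}].
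\]
Hence for $q\ge2$,
\[
\|D_j\|_q\le\|X-Y\|_q\le\|X(\omega)-X(\omega')\|_q,
\]
where $\omega'$ is sampled from the conditional law of $\omega$ given $\mathcal G$. Both $\omega$ and $\omega'$ have law $\bbP$, and they agree on $Q_{jh}$ and outside $N$.

With overwhelming probability, $u$ and $u'$ are both $\ell$-regular at $x$; assume this. They agree up to time $jh$, so either $X=X'$ or both exceed $jh$. If the two reactions differ at $y\in B_{2\ell^4}(x)$, then $y$ is within $Ch$ of a point where $\tau=\tau'\le jh$. The bounds on $W(y)$ and $W'(y)$ then give $T(y),T'(y)\le jh+Ch$. Lemma \ref{L.comp} with $t':=jh$ and $t:=jh+Ch$, and the same lemma with $u,u'$ interchanged, now yield $|X-X'|\le Ch$.

Thus $\|D_j\|_q\le C_qh$. Burkholder's inequality gives $\|X-\bbE X\|_q\le C_q\sqrt n\,h\le C_q\ell^{1-\kappa/2}$ for all $q\ge2$, and Markov's inequality finishes the proof.
\end{proof}

For $e\in\Sp$ let
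\[
P_{\ell,e}:=\{y\,|\,y\cdot e\le-\ell\text{ and }|y|\le3\ell^4\},\qquad m(\ell,e):=\bbE T_{P_{\ell,e}}(0)\in[c\ell,C\ell].
\]
By \eqref{lip} and \eqref{sub}, moving the initial set by $O(1)$ in Hausdorff distance changes arrival times by $O(1)$. In particular,
\begin{equation}\label{mcont}
|m(\ell,e)-m(\ell,e')|\le C\qquad\text{when }|e-e'|\le\ell^{-4}.
\end{equation}

\begin{lemma}\label{L.step}
There is an event $\Omega_\ell$ of overwhelming probability on which the following hold for all $x\in B_{\ell^{30}}$, $e\in\Sp$, $t\ge0$, and compact $A\ne\emptyset$.
\begin{itemize}
\item[(i)] If $T_A\le t$ on $x+P_{\ell,e}$, then $T_A(x)<t+m(\ell,e)+\ell^{1-\kappa/4}$.
\item[(ii)] If $u_A$ is $\ell$-regular at $x$ and $T_A>t$ on $B_{3\ell^4}(x)\setminus(x+P_{\ell,e})$, then $T_A(x)>t+m(\ell,e)-\ell^{1-\kappa/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the sets $P=k+P_{\ell,e'}$ with $k\in\Z^d\cap B_{2\ell^{30}}$ and $e'$ in an $\ell^{-4}$-net of $\Sp$ with at most $C\ell^{4d}$ elements. Let $\Omega_\ell$ be the event that for all of them, $u_P$ is $\ell$-regular at all points of $B_{\sqrt d}(k)$ and $|T_P(k)-m(\ell,e')|\le\ell^{1-\kappa/3}$. It has overwhelming probability by stationarity and Lemma \ref{L.fluc}.

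Given $x,e$, choose the nearest $k,e'$. Then $P$ is within Hausdorff distance $C$ of $x+P_{\ell,e}$, and $|T_P(x)-m(\ell,e)|\le2\ell^{1-\kappa/3}$. In (i) we have $T_A\le t+C$ on $P$, and the claim follows from \eqref{sub}.

In (ii) we have $T_P\le C$ on $\{T_A\le t\}\cap B_{2\ell^4}(x)$. Let $r:=(T_A(x)-t)_+$. The claim is obvious if $r>\ell\ln\ell$. Otherwise Lemma \ref{L.comp} gives $T_P(x)\le C+r+\ell^{1-\kappa}$, so $r>m(\ell,e)-\ell^{1-\kappa/4}>0$.
\end{proof}

\begin{theorem}\label{T.speed}
There is a continuous $c^*:\Sp\to(0,\infty)$ such that
\[
\left|m(\ell,e)-\frac\ell{c^*(e)}\right|\le C\ell^{1-\kappa/4}\qquad\text{for all }e\in\Sp.
\]
\end{theorem}

\begin{proof}
Let $\ell'\in[\ell^2,\ell^4]$ and $A:=P_{\ell',e}$. Pick $\omega\in\Omega_\ell$ such that $u_A$ is $\ell$-regular at all points of $B_{\ell^{30}}$ and $|T_A(0)-m(\ell',e)|\le(\ell')^{1-\kappa/3}$. Let $n:=\lfloor\ell'/\ell\rfloor$. For $0\le j\le n+1$ and $|x|\le3\ell^4(n+1-j)$ we then have
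\begin{align*}
T_A(x)&\le j\big(m(\ell,e)+\ell^{1-\kappa/4}\big)&&\text{if }x\cdot e\le j\ell-\ell',\\
T_A(x)&>j\big(m(\ell,e)-\ell^{1-\kappa/4}\big)&&\text{if }x\cdot e>j\ell-\ell'+R_0.
\end{align*}
Indeed, this is clear for $j=0$, and Lemma \ref{L.step} is the induction step. Taking $x=0$, with $j=n+1$ in the first line and $j=n-1$ in the second, we obtain
\[
\left|\frac{m(\ell',e)}{\ell'}-\frac{m(\ell,e)}\ell\right|\le C\ell^{-\kappa/4}.
\]
Any $\ell'\ge\ell^2$ is reached from a number in $[\ell^2,\ell^4]$ by repeated squaring. Summing the errors extends the estimate to all such $\ell'$. So $m(\ell,e)/\ell$ converges at the claimed rate to some $1/c^*(e)\in[c,C]$, and $c^*$ is continuous by \eqref{mcont}.
\end{proof}

\section{Homogenization for Ballistic Fronts}\label{S6}

We now prove Theorem \ref{T.main}, with $c^*$ from Theorem \ref{T.speed}. We can assume that $L$ is large. Let
\[
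\ell:=L^{1/20},\qquad\gamma:=\ell^{-\kappa/5}=L^{-(2s-1)/800},\qquad\bar L:=L\ln L,\qquad A':=A\cap\overline{B_{L^5}},
\]
and write $T:=T_{A'}$ and $\bar T:=\bar T_A$. Note that $\bar T$ is $C$-Lipschitz because $H(p)\ge c|p|$. We work on the event that $\Omega_\ell$ occurs and $u_{A'}$ is both $\ell$-regular and $L$-regular at all points of $B_{\ell^{30}}$. Its probability is at least $1-C_qL^{-q}$. We claim that
\begin{equation}\label{TT}
|T-\bar T|\le C\gamma L\qquad\text{on }B_L.
\end{equation}

For the upper bound on $T$, let $\hat T:=\min\{T,\bar L\}$, and for $(x,y)\in\Z^d\times\R^d$ let
\[
\Psi_+(x,y):=\hat T(x)-(1+\gamma)\bar T(y)-\frac{|x-y|^2}{2\ell^{10}}-\frac{|x|}{\ell^4}.
\]
Assume that $\max\Psi_+>\gamma L$, and let $(x,y)$ be a maximizer. Then $|x|\le\ell^4\bar L\le\ell^{25}$, and $p:=\ell^{-10}(x-y)$ satisfies $|p|\le C$ because $\bar T$ is Lipschitz. If $y\in A$, then $y\in A'$ and $T(x)\le C\ell^{10}<\gamma L$, which is impossible. So $y\notin A$, and \eqref{eik} gives $H(p)\ge1+\gamma$. That is, $|p|\ge(1+\gamma)/c^*(e)$ for $e:=p/|p|$.

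Maximality in $x$, together with \eqref{lip} for points off the lattice, yields
\[
\hat T(x+z)\le\hat T(x)+p\cdot z+C\qquad\text{for }|z|\le3\ell^4.
\]
Hence $\hat T\le t:=\hat T(x)-|p|\ell+C$ on $x+P_{\ell,e}$. This shows that $t\ge0$, and also that $T\le t$ on this set because $t<\bar L$. Lemma \ref{L.step}(i) and Theorem \ref{T.speed} now give
\[
T(x)\le\hat T(x)-\frac{\gamma\ell}{c^*(e)}+C\ell^{1-\kappa/4}<\hat T(x),
\]
a contradiction. So $\Psi_+\le\gamma L$.

For the lower bound, note that $\min\{\bar T,\bar L\}$ is a viscosity subsolution to $H=1$ on $\R^d\setminus A$. Indeed, it is a locally uniform limit of functions $\beta\circ\bar T$ with $\beta$ smooth and $0<\beta'\le1$, and these are subsolutions by homogeneity of $H$. Let
\[
\Psi_-(x,y):=(1-\gamma)\min\{\bar T(y),\bar L\}-T(x)-\frac{|x-y|^2}{2\ell^{10}}-\frac{|x|}{\ell^4}.
\]
Assume that its maximum on $\Z^d\times\R^d$ exceeds $\gamma L$ and is attained at $(x,y)$. Again $|x|\le\ell^{25}$, and $p:=\ell^{-10}(y-x)$ satisfies $|p|\le C$. Since $\bar T(y)>\gamma L$, we have $\dist(y,A)\ge c\gamma L$. Hence $H(p)\le1-\gamma$, and $T(x)\ge c\gamma L$ by \eqref{bal}. Write $p=|p|e$ with $e\in\Sp$. As above,
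\[
T(x+z)\ge T(x)+p\cdot z-C\qquad\text{for }|z|\le3\ell^4.
\]
So Lemma \ref{L.step}(ii) applies with $t:=T(x)-|p|\ell-2C\ge0$, and gives
\[
T(x)\ge T(x)+\frac{\gamma\ell}{c^*(e)}-C\ell^{1-\kappa/4},
\]
again a contradiction. So $\Psi_-\le\gamma L$. Since $T,\bar T\le CL<\bar L$ on $B_{2L}$, evaluating $\Psi_\pm$ at $y=x$ and using \eqref{lip} proves \eqref{TT}.

Now let $u$ satisfy \eqref{data}, let $x\in B_L$, and note that $\gamma L=o(L^{1-\sigma})$. By Lemma \ref{L.bump}, there is $t_\theta$ independent of $A,L,\omega$ such that $u(t_\theta)\ge u_{A'}(0)$. If $t\ge\bar T(x)+L^{1-\sigma}$, then \eqref{TT} and \eqref{after} give
\[
u(t,x)\ge u_{A'}(t-t_\theta,x)\ge1-CL^{\sigma-1}\ge1-L^{-\sigma}.
\]
On the other hand, $T\le C_0(1+R)$ on $B_R(A)\cap B_{L^4}(x)$. So $u(0)\le u_{A'}(\sqrt L)+L^{-3\kappa}$ on $B_{L^4}(x)$ by \eqref{after}. If $0\le t\le\bar T(x)-L^{1-\sigma}$, then $t\le CL$, and \eqref{TT} shows that
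\[
\tilde t:=\sqrt L+(1+L^{-2\kappa})t\le T(x)-\sqrt L.
\]
Lemmas \ref{L.loc} and \ref{L.reg}(i), with $L$ in place of $\ell$, now yield
\[
u(t,x)\le u_{A'}(\tilde t,x)+2L^{-3\kappa}\le3L^{-3\kappa}\le L^{-\sigma}.
\]
This proves Theorem \ref{T.main}. \qed

\section{Homogenization for Accelerating Fronts}\label{S7}

In this section $s\in(0,\frac12)$, and we prove Theorem \ref{T.acc}. We will use \cite[Theorems 3.4 and 4.1]{ZZ}, which give the following for homogeneous ignition reactions and each $\lambda\in(0,1)$. If $u(0)\le\chi_{\{x_1\le0\}}$, then $u(t,x)<\lambda$ whenever $x_1>C_\lambda(1+t)^{1/2s}$. If the reaction is $F_0$ and $u(0)\ge\theta\chi_{B_{R_\theta}}$, then $u(t)\ge\lambda$ on $B_{c_\lambda t^{1/2s}}$ for all large $t$.

Almost surely $f=0$ for $u\le\theta_*$, and so
\[
f\le F(u):=M\min\{(u-\theta_*)_+,1-u\}.
\]
By the ergodic theorem and Lipschitz continuity, almost surely also $f(\cdot/\eps,\lambda)\to\bar f(\lambda)$ weakly-$*$ in $L^\infty(\R^d)$ for all $\lambda\in[0,1]$. Fix $\omega$ with both properties.

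For real $n,r>0$, let $v_{n,r}$ solve $v_t+\Ds v=nF(v)$ with
\[
v_{n,r}(0):=\min\{1,(2-r^{-1}\dist(\cdot,A))_+\}.
\]
It is non-decreasing in $n$ and in $r$, so we can define pointwise
\[
V_r:=\lim_{n\to\infty}v_{n,r}\qquad\text{and}\qquad U_A:=\lim_{r\to0}V_r.
\]

We first show that $U\ge U_A$ for each $U\in\mathcal S_A$. Given $t_0>0$, take $r$ such that $U=1$ on $(t_0,\infty)\times B_{3r}(A)$, and let $z:=v_{n,r}-U(t_0+\cdot,\cdot)$. Since $F(U)=0$, we have
\[
z_t+\Ds z+nMz\le2nMz_+
\]
in the sense of distributions. Also $\|z_+(t)\|_\infty\to0$ as $t\to0$, by uniform continuity of $v_{n,r}$. Applying Duhamel's formula to space-time mollifications of $z$ and passing to the limit gives
\[
\|z_+(t)\|_\infty\le2nM\int_0^t\|z_+(t')\|_\infty\,dt'\qquad\text{for a.e. }t>0.
\]
So $z\le0$, and hence $U(t_0+\cdot,\cdot)\ge V_r\ge U_A$. Taking $t_0\to0$ yields $U\ge U_A$.

Next let $U_\eps(t,x):=u_\eps(\eps^{-2s}t,\eps^{-1}x)$, so that
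\[
\partial_tU_\eps+\Ds U_\eps=g_\eps:=\eps^{-2s}f(x/\eps,U_\eps)\ge0.
\]
The comparison principle shows that
\begin{equation}\label{up}
U_\eps\le V_r\qquad\text{when }\eps R\le r.
\end{equation}
Duhamel's formula at $(t_1+1,0)$, together with $U_\eps\le1$ and \eqref{ker}, gives for each $t_1>0$
\begin{equation}\label{mass}
\int_0^{t_1}\int g_\eps(t,x)G_1(x)\,dxdt\le C_{t_1}.
\end{equation}
For $h\in(0,\frac12)$ and $t>2h$ let $U_\eps^h(t):=\frac1h\int_h^{2h}S_{t'}U_\eps(t-t')\,dt'$. Then
\[
0\le U_\eps(t)-U^h_\eps(t)\le\int_0^{2h}S_{t'}g_\eps(t-t')\,dt'.
\]
Since $S_{t'}G_1\le CG_1$ for $t'\le1$, \eqref{mass} shows that this difference is $O(h)$ in $L^1_{\rm loc}$, uniformly in $\eps$. The functions $U^h_\eps$ are equicontinuous for each fixed $h$, so $\{U_\eps\}$ is precompact in $L^1_{\rm loc}$.

Let $U$ be the limit of $U_\eps$ along some sequence $\eps\to0$. Clearly $U_t+\Ds U\ge0$. Approximating $U$ uniformly by simple functions, we see that $f(x/\eps,U_\eps)\to\bar f(U)$ weakly. But this limit is $0$ by \eqref{mass}, so $U$ takes values in $[0,\theta_*]\cup\{1\}$. The lower bound from \cite{ZZ}, applied with some $\lambda>\theta_*$ around each point of $\eps^{-1}A$, now shows that $U=1$ on $\{\dist(x,A)<ct^{1/2s}\}$. Thus $U\in\mathcal S_A$ and $U\ge U_A$, while \eqref{up} gives $U\le U_A$. So $U_A$ is the smallest element of $\mathcal S_A$, and (i) holds.

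Finally let $A=\{0\}$. The functions $v_{n,r}$ are radially non-increasing in $x$, because both $S_t$ and $v\mapsto nF(v)+nMv$ preserve this property. They also satisfy $v_{n,r}(a^{2s}t,ax)=v_{a^{2s}n,r/a}(t,x)$ for $a>0$. Hence $U_A(t,x)=\Phi(t^{-1/2s}|x|)$ with $\Phi$ non-increasing. We have $\Phi=1$ near $0$. After rescaling, the upper bound from \cite{ZZ} shows that $v_{n,r}(1,x)<\frac12$ when $|x|>2r+C(1+n^{-1})^{1/2s}$. So
\[
\xi_*:=\sup\{\xi\,|\,\Phi(\xi)=1\}\in(0,\infty),
\]
and $\Phi\le\theta_*$ on $(\xi_*,\infty)$. Like $\mathcal S_{\{0\}}$, this number only depends on $s,d,\theta_*$.

If $r$ is small, then $V_r(1,x)<\lambda$ for $|x|\ge\xi_*+\delta$, and \eqref{up} gives the second inclusion in (ii). For the first, note that $U_\eps(1)\ge U_\eps^h(1)$, which converges locally uniformly to $U_A^h(1)$ by (i). The last function exceeds $\frac{1+\lambda}2$ on $B_{\xi_*-\delta}$ when $h$ is small. \qed

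\appendix
\section{Proof of Theorem \ref{T.liou}}

We will test \eqref{stab} with two functions. The first is the Sternberg-Zumbrun function $|\nabla w|$ \cite{SZ}, and it shows that almost none of the reaction takes place well above $\theta_1$. The second shows that a fixed fraction of it must. For Liouville theorems for fractional equations with general non-negative reactions in low dimensions see \cite{DS}, and for a related result with $s=1$ and unbalanced bistable reactions see \cite{LWWW}.

Write $F:=F_1$. Since $2s>1$ and $F$ is Lipschitz, standard regularity theory shows that $w$ has bounded first and second derivatives. Testing the equation with a cutoff gives
\begin{equation}\label{A1}
\int_{B_r(x)}F(w)\,dy\le Cr^{d-2s}\qquad\text{for all }x\in\R^d\text{ and }r>0.
\end{equation}
We have $w=S_tw+\int_0^tS_hF(w)\,dh$ and $|\nabla S_tw|\le Ct^{-1/2s}$, so $S_tw$ decreases to the constant $a:=\inf w$. In particular, $w$ is constant if $F(w)\equiv0$, and \eqref{A1} forces this when $d=1$. Assume therefore that $d\ge2$ and $F(w)\not\equiv0$. Then
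\[
w=a+G*F(w),\qquad G(x):=\int_0^\infty G_t(x)\,dt=c|x|^{2s-d}.
\]
Constants below may depend on $w$.

Let $\mu(r):=\int_{B_r}F(w)\,dx$. Since $G*F(w)(0)<\infty$, we have $r^{2s-d}\mu(r)\to0$ as $r\to\infty$. So there is a sequence of radii $R\to\infty$ with $\mu(R)>0$ and
\begin{equation}\label{A2}
\mu(r)\le(r/R)^{d-2s}\mu(R)\qquad\text{for all }r\ge R.
\end{equation}
All asymptotics below are along this sequence. Let $b:=\frac{a+\theta_1}2$ and $v:=(w-b)_+$. We claim that uniformly in $r\ge R$,
\begin{equation}\label{A3}
\int_{B_r}\left(|\nabla w|^2+v^2\right)dx\le o(1)R^{2s}(r/R)^d\mu(R).
\end{equation}
Indeed, $|\nabla w|^2\le C|\nabla G|*F(w)$, so a dyadic decomposition and \eqref{A2} give
\[
\int_{B_r}|\nabla w|^2dx\le Cr^{2s-1}\int\Big(1+\frac{|y|}r\Big)^{2s-1-d}F(w(y))\,dy\le Cr^{2s-1}(r/R)^{d-2s}\mu(R).
\]
Also $G*(F(w)\chi_{\R^d\setminus B_{2r}})=o(1)$ on $B_r$. Hence the weak type estimate for Riesz potentials yields
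\[
\int_{B_r}v^2dx\le\Big|\Big\{G*(F(w)\chi_{B_{2r}})>\frac{b-a}2\Big\}\Big|\le C\mu(2r)^{\frac d{d-2s}}=o(r^{2s})\mu(2r),
\]
and \eqref{A3} follows from \eqref{A2}.

Let $\phi\ge0$ be a fixed smooth compactly supported function dilated by the factor $R$. For any bounded Lipschitz $g$ we have the identity
\begin{equation}\label{A4}
\calE(\phi g,\phi g)=\calE(g,\phi^2g)+\frac12\iint g(x)g(y)(\phi(x)-\phi(y))^2J(x-y)\,dxdy.
\end{equation}
The absolute value of the last term is at most $CR^{-2s}\int g^2(1+|x|/R)^{-d-2s}dx$. By \eqref{A3}, this is $o(\mu(R))$ when $g=\partial_iw$ or $g=v$.

The hypothesis on $F'/F$ provides $\delta>0$ such that
\begin{equation}\label{A5}
(u-b)\big[(u-b)F'(u)-F(u)\big]\ge F(u)\qquad\text{for }u\in(\theta_1,\theta_1+\delta).
\end{equation}
Let $\Sigma:=\{w\ge\theta_1+\delta\}$ and
\[
\Gamma(x,y):=|\nabla w(x)||\nabla w(y)|-\nabla w(x)\cdot\nabla w(y)\ge0.
\]
There are $r_0,c_0>0$ such that
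\begin{equation}\label{A6}
\iint_{B_{r_0}(z)\times B_{r_0}(z)}\Gamma\,dxdy\ge c_0\qquad\text{for all }z\in\Sigma.
\end{equation}
Otherwise some shifts of $w$ converge in $C^1_{\rm loc}$ to a function $\tilde w$ with $\theta_1+\delta\le\tilde w(0)\le\sup w<1$, whose non-zero gradients all have the same direction. Then $\tilde w$ depends on only one variable, so $\int_{B_r}F(\tilde w)\,dx\ge cr^{d-1}$ for large $r$. This contradicts \eqref{A1} because $2s>1$.

Take first $\phi=1$ on $B_{3R}$. We have $\Ds\partial_iw=V\partial_iw$ weakly (note that $\nabla w=0$ a.e.\ on $\{w=\theta_1\}$). So \eqref{A4} gives
\begin{align*}
\calE(\phi|\nabla w|,\phi|\nabla w|)+\iint\phi(x)\phi(y)\Gamma(x,y)J(x-y)\,dxdy&=\sum_{i=1}^d\calE(\phi\,\partial_iw,\phi\,\partial_iw)\\
&=\int V\phi^2|\nabla w|^2dx+o(\mu(R)).
\end{align*}
By \eqref{stab}, the double integral is $o(\mu(R))$. Integrating \eqref{A6} over $z\in\Sigma\cap B_{2R}$ then shows that
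\begin{equation}\label{A7}
|\Sigma\cap B_{2R}|=o(\mu(R)).
\end{equation}

Now take $\phi=1$ on $B_R$, with support in $B_{2R}$. The non-negative functions $v-(w-b)$ and $\phi^2v$ have zero product, so
\[
\calE(v,\phi^2v)\le\calE(w,\phi^2v)=\int\phi^2vF(w)\,dx.
\]
Hence \eqref{stab} with $\xi=\phi v$ and \eqref{A4} yield
\[
\int\phi^2v\,[Vv-F(w)]\,dx\le o(\mu(R)).
\]
The integrand is at least $\phi^2F(w)$ off $\Sigma$ by \eqref{A5}, and at least $\phi^2(F(w)-C)$ on $\Sigma$. Thus
\[
\mu(R)\le C|\Sigma\cap B_{2R}|+o(\mu(R)).
\]
This contradicts \eqref{A7} and finishes the proof. \qed

\end{document}
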